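# The anelastic limit for degenerate viscosity without cold pressure: ill-prepared periodic data, acoustic waves and drag

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the low Mach and low Froude number limit for the compressible Navier–Stokes equations with viscosity proportional to the density, on the three-dimensional torus. The data are ill-prepared, the time interval is arbitrary, and no cold pressure, drag or capillarity is needed. We identify the acoustic oscillations, prove that their amplitude is determined by the anelastic velocity and the data, and obtain Leray's energy inequality for the limit. We also pass to the limit in a quadratic drag, which Fanelli and Zatorska left open. The limiting drag is in general not the formal one.

## 1. Introduction

On $\Omega_T=(0,T)\times\mathbb T^3$, with $T<\infty$ arbitrary, consider
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
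&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\varepsilon^{-2}\big(\nabla p(\rho)-\rho\nabla G\big)=\nu\operatorname{div}(\rho\,\mathbb Du)-r\rho|u|u .
\end{aligned}\tag{1}
$$
Here $\nu>0$ and $r\ge0$, and $\mathbb D$, $\mathbb A$ denote the symmetric and antisymmetric gradients. We fix $G\in C^\infty$ and a smooth static state $b>0$ with $\nabla p(b)=b\nabla G$. The pressure $p\in C^\infty(0,\infty)$ satisfies
$$
p'(\rho)\asymp \rho^{\gamma-1}+a\rho^{-\alpha-1},\qquad \gamma\ge1,\quad \alpha>0,\quad a\in\{0,1\}.\tag{2}
$$
The case $a=1$ has a "cold pressure". The main case is $a=r=0$, for example $p=\rho^\gamma$.

**Previous results.** For constant viscosity, the anelastic limit is due to Masmoudi [M2] and to Feireisl, Málek, Novotný and Straškraba [FMNS]. For degenerate viscosity the best results are the following.

- Bresch, Gisclon and Lin [BGL] treat well-prepared data, with $p=\rho^2/2$ and two drag terms.
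- Fanelli and Zatorska [FZ] treat ill-prepared data on $\mathbb T^3$ globally in time. They need $r=0$, $\gamma>1$, and a cold pressure with $\alpha>3$ and $\alpha\ge\gamma-2$. They obtain weak convergence to a distributional solution, and state the limit of the drag $\rho|u|u$ as an open problem.
- Chaudhuri, Fanelli, Li and Zatorska [CFLZ] remove the cold pressure on the lifespan of a strong solution of the limit system. On $\mathbb T^3$ their data are well-prepared. Their ill-prepared result is an inviscid limit in $\mathbb R^3$ and relies on dispersion. Dispersion is also used in [TWZ], on expanding domains without stratification.

**What is new.**

1. We treat ill-prepared data on $\mathbb T^3$, globally in time, without cold pressure (Theorem 1). The theorem also contains that of [FZ].
2. We obtain strong convergence up to an acoustic profile. For every smooth $b$, this profile is unique given the anelastic velocity, and it satisfies an energy equality (Theorem 2).
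3. For strongly convergent data, the limit is a Leray–Hopf solution (Theorem 3).
4. We compute the limit of the drag and show that it can differ from the formal one (Theorems 1 and 3).

Without cold pressure, the a priori bounds do not prevent concentration of $\rho u\otimes u$: a small droplet surrounded by near-vacuum can carry energy of order one. We show that the momentum flux of such fast fluid is asymptotically divergence free. To do so we truncate the velocity at a height $K$. The singular pressure requires $K\gg\varepsilon^{-1}$, while our compactness estimate requires $K\ll\varepsilon^{-4/3}$. We take $K=\varepsilon^{-5/4}$.

## 2. Setting and results

### Solutions

We write $\int$ for $\int_{\mathbb T^3}$ and $\iint$ for $\int_{\Omega_T}$. Mixed norms list time first, and $(\nabla u)_{ij}=\partial_ju_i$. Let $H''(\rho)=p'(\rho)/\rho$, and set
$$
H(\rho|b)=H(\rho)-H(b)-H'(b)(\rho-b),\qquad \omega(\rho)=1+\rho^\gamma+a\rho^{-\alpha},
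$$
$$
\sigma=\rho/b,\qquad g=\nabla\ln b,\qquad z=2\nabla\sqrt\rho-\sqrt\rho\,g=2\sqrt b\,\nabla\sqrt\sigma .
$$

A *weak solution* consists of $\rho\ge0$, $u$, and a matrix field $\Lambda$, representing $\sqrt\rho\,\nabla u$, such that
$$
\sqrt\rho\in L^\infty H^1,\qquad \omega(\rho),\ \rho|u|^2\in L^\infty L^1,\qquad \Lambda,\ \nabla\rho^{\gamma/2},\ a\nabla\rho^{-\alpha/2}\in L^2L^2,\qquad r\rho|u|^3\in L^1L^1,
$$
$$
\nabla(\rho u)=\sqrt\rho\,\Lambda+2\sqrt\rho\,u\otimes\nabla\sqrt\rho .\tag{3}
$$
Let $S$ and $A$ be the symmetric and antisymmetric parts of $\Lambda$. We require (1), with $\rho\,\mathbb Du:=\sqrt\rho\,S$ and with its initial conditions, in the sense of distributions.

On $\{\rho=0\}$ we set $u=0$ and $\Lambda=0$, and expressions containing $\nabla\rho$ or $\nabla\sigma$ as a factor are zero there. By (2) and Cauchy–Schwarz, $p(\rho)\in L^1W^{1,1}$, and
$$
f:=\nabla p(\rho)-\rho\nabla G=b\,p'(\rho)\nabla\sigma+\sigma\big(p'(\rho)-p'(b)\big)\nabla b .\tag{4}
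$$
Put $F=-\varepsilon^{-2}f-r\rho|u|u\in L^1(\Omega_T)$.

Following Lacroix-Violet and Vasseur [LV], a weak solution is *renormalized* if, for every $\varphi\in C_c^\infty(\mathbb R^3)$, the distribution
$$
R_\varphi:=\partial_t(\rho\varphi(u))+\operatorname{div}\big(\rho u\varphi(u)-\nu\sqrt\rho\,S\,\nabla\varphi(u)\big)-F\cdot\nabla\varphi(u)
$$
is a measure on $\Omega_T$ of mass at most $C\|\nabla^2\varphi\|_\infty$. The constant may depend on the solution. **No uniformity in $\varepsilon$ is assumed.**

For $\kappa\in[0,1)$, the $\kappa$-entropy of [BDZ] is
$$
E_\kappa=\int\frac{1-\kappa}2\rho|u|^2+\frac\kappa2\big|\sqrt\rho\,u+2\nu\nabla\sqrt\rho\big|^2+\frac{H(\rho|b)}{\varepsilon^2}.
$$
Let $\widetilde E_\kappa$ be the same expression with $z$ in place of $2\nabla\sqrt\rho$. The $\kappa$-entropy inequality states that, for a.e. $t$,
$$
\begin{aligned}
E_\kappa(t)+\int_0^t\!\!\int\Big[\nu(1-\kappa)|S|^2+\nu\kappa|A|^2+r\rho|u|^3+\frac{\kappa\nu}{\varepsilon^2}\Big(\frac{p'(\rho)}\rho|\nabla\rho|^2-\nabla G\cdot\nabla\rho\Big)\Big]\\
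\le E_\kappa(0)+\kappa\nu r\int_0^t\!\!\int\Xi .
\end{aligned}\tag{$I_\kappa$}
$$
Here $\Xi=\sqrt\rho\,(|u|\operatorname{tr}\Lambda+u\cdot\Lambda u/|u|)$ represents $\rho\operatorname{div}(|u|u)$. For $\kappa=0$ this is the energy inequality. For $r=0$ it is the inequality used in [CFLZ], with the work of the force absorbed into $H(\rho|b)$.

These notions come from the existence theory. For $p=\rho^\gamma$, $\gamma>1$, global solutions are constructed as renormalized solutions in [LV] and, in the $\kappa$-entropy framework with $G=0$, in [BVY]. See [CFLZ, §2.1] for that framework with the potential force. As in [FZ, CFLZ], we take the solutions as given. We neither prove nor use an existence theorem.

A family of weak solutions is *bounded* if, uniformly in $\varepsilon\in(0,1]$,
$$
\operatorname*{ess\,sup}_{t}\int\Big[\rho|u|^2+|\nabla\sqrt\rho|^2+\frac{H(\rho|b)}{\varepsilon^2}\Big]+\iint\Big[|\Lambda|^2+r\rho|u|^3+\frac{p'(\rho)}{\varepsilon^2\rho}|\nabla\sigma|^2\Big]\le C,\tag{5}
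$$
and the first integral is also uniformly bounded for the initial data.

**Proposition 1.** *Suppose $(I_\kappa)$ holds for a fixed $\kappa\in(0,1)$, and the first integral in (5) is uniformly bounded at $t=0$. Then the family is bounded.*

In particular, the initial data may be ill-prepared and may contain vacuum.

### The acoustic group

Let $h=p'(b)/b$. Equip $\mathcal H=L^2(\mathbb T^3;\mathbb R\times\mathbb R^3)$ with the scalar product
$$
\langle(q,v),(q',v')\rangle=\int h^{-1}qq'+b\,v\cdot v'
$$
and its norm $\|\cdot\|$. The operator $L(q,v)=-(h\operatorname{div}(bv),\nabla q)$ is skew-adjoint. Its kernel and the orthogonal complement of its kernel are
$$
\mathcal H_0=\{(\bar q,U):\bar q\in\mathbb R,\ \operatorname{div}(bU)=0\},\qquad
\mathcal H_{\rm ac}=\Big\{(q,v):\int q/h=0,\ v\text{ is a gradient}\Big\}.
$$
Let $\chi_j$ be an orthogonal basis of nonconstant eigenfunctions, $-h\operatorname{div}(b\nabla\chi_j)=\lambda_j^2\chi_j$ with $\lambda_j>0$. Then $\mathcal H_{\rm ac}$ is the orthogonal sum of the planes spanned by $(\chi_j,0)$ and $(0,\nabla\chi_j)$. On the $j$th plane, $e^{sL}$ is a rotation of frequency $\lambda_j$.

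By elliptic regularity, the splitting is bounded on $H^1$, and $\|W\|_{H^1}\asymp\|LW\|$ on $\mathcal H_{\rm ac}$. Hence $e^{sL}$ is uniformly bounded on $H^1$.

Let $\mathcal T$ be the linear span of these planes and of the smooth elements of $\mathcal H_0$. It is dense in $\mathcal H$ and in $H^1$. Orbits of $e^{sL}$ are therefore almost periodic in both spaces, and continuous functions of them have a mean $\operatorname{Av}_s=\lim_{\tau\to\infty}\tau^{-1}\int_0^\tau ds$.

Put $k=p''(b)/(2h^2)$. For $X=(q,v)$, $X'=(q',v')$ and $Y=(\theta,\psi)$, define
$$
\mathcal Q(X,X';Y)=\int b\,v\otimes v':\mathbb D\psi+k\,qq'\operatorname{div}\psi,
$$
$$
\mathcal D(X,Y)=\nu\int b\,\mathbb Dv:\mathbb D\psi,\qquad \mathcal F(X;Y)=r\int b|v|v\cdot\psi .
$$
When $Y$ is smooth, these forms are continuous in $X,X'\in\mathcal H$ (integrate by parts in $\mathcal D$). A bar means that $e^{sL}$ is applied to every argument and the mean is taken. For example, $\overline{\mathcal F}(X;Y)=\operatorname{Av}_s\mathcal F(e^{sL}X;e^{sL}Y)$.

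### Main results

Set $Z_\varepsilon=\big(h(\rho_\varepsilon-b)/\varepsilon,\ \rho_\varepsilon u_\varepsilon/b\big)$.

**Theorem 1 (the limit).** *Assume (2) and $r\ge0$. Consider a bounded family of weak solutions with $\varepsilon\to0$, and suppose that one of the following holds:*

- **(R)** *each solution is renormalized;*
- **(E)** *the family $\rho_\varepsilon|u_\varepsilon|^2$ is equi-integrable on $\Omega_T$.*

*Then, along a subsequence, $Z_\varepsilon(0)$ converges in distributions to some $X^{\rm in}=(\bar q,U^{\rm in})+W^{\rm in}\in\mathcal H_0\oplus\mathcal H_{\rm ac}$. Moreover, there is*
$$
X=X_0+W\in C_w([0,T];\mathcal H)\cap L^2H^1,\qquad X_0(t)=(\bar q,U(t))\in\mathcal H_0,\quad W(t)\in\mathcal H_{\rm ac},
$$
*with $X(0)=X^{\rm in}$ and the following properties. Write $V(t,s)$ for the velocity component of $e^{sL}W(t)$.*

*(a) We have $\rho_\varepsilon\to b$ in $L^\infty L^n$ for $n<3$, $\sqrt{\rho_\varepsilon}u_\varepsilon\rightharpoonup\sqrt b\,U$ weakly-$*$ in $L^\infty L^2$, and $\Lambda_\varepsilon\rightharpoonup\sqrt b\,\nabla U$ in $L^2(\Omega_T)$. Furthermore $Z_\varepsilon-e^{tL/\varepsilon}X\to0$ in $L^2L^1$, and*
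$$
\sqrt{\rho_\varepsilon}u_\varepsilon-\sqrt b\,\big(U(t)+V(t,t/\varepsilon)\big)\to0\quad\text{in }L^2L^n,\quad 1\le n<2.\tag{6}
$$
*Under (E), this also holds for $n=2$.*

*(b) $U$ is a weak solution of*
$$
\begin{aligned}
&\partial_t(bU)+\operatorname{div}(bU\otimes U)+b\nabla\pi=\nu\operatorname{div}(b\,\mathbb DU)-rb\operatorname{Av}_s\big[|U+V|(U+V)\big],\\
&\operatorname{div}(bU)=0.
\end{aligned}\tag{7}
$$
*For $r=0$ this is the anelastic system.*

*(c) For every $Y\in\mathcal T\cap\mathcal H_{\rm ac}$,*
$$
\frac d{dt}\langle W,Y\rangle=2\overline{\mathcal Q}(X_0,W;Y)+\overline{\mathcal Q}(W,W;Y)-\overline{\mathcal D}(W,Y)-\overline{\mathcal F}(X_0+W;Y).\tag{8}
$$

Condition (E) is automatic in two cases, so no renormalization is needed in them.

- If $r>0$, then $\iint_O\rho|u|^2\le C(\iint_O\rho)^{1/3}$ for every measurable set $O$, and $\rho$ is bounded in $L^\infty L^3$.
- The solutions of [FZ] satisfy (5) by their definition. They have $u$ bounded in $L^2L^{6\alpha/(\alpha+3)}$ [FZ, §4.1], and this exponent exceeds $3$. Thus $\rho|u|^2$ is bounded in $L^\infty L^1\cap L^1L^n$ for some $n>1$.

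**Theorem 2 (the acoustic amplitude).** *Given $X_0$ and $W^{\rm in}$, $W$ is the only solution of (8) in $C_w([0,T];\mathcal H_{\rm ac})\cap L^2H^1$. For all $t$,*
$$
\tfrac12\|W(t)\|^2+\int_0^t\big[\overline{\mathcal D}(W,W)+\overline{\mathcal F}(X;W)\big]=\tfrac12\|W^{\rm in}\|^2 .\tag{9}
$$
*If $r=0$, then $\|W(t)\|\le e^{-c\nu t}\|W^{\rm in}\|$ with $c=c(b,p)>0$.*

**Theorem 3 (energy and drag).** *In Theorem 1, assume also that, for some fixed $\kappa\in[0,1)$, $(I_\kappa)$ holds and $\widetilde E_\kappa(0)\to\frac12\|X^{\rm in}\|^2$.*

*(a) For all $t\in[0,T]$,*
$$
\frac12\int b|U(t)|^2+\nu\int_0^t\!\!\int b|\mathbb DU|^2+\int_0^t\overline{\mathcal F}(X;X_0)\le\frac12\int b|U^{\rm in}|^2 .\tag{10}
$$
*If equality holds for a.e. $t$, then (6) holds with $n=2$.*

*(b) Let $r>0$ and $W^{\rm in}=(0,\nabla\chi_j)$, and let $U^{\rm in}$ be smooth with $|U^{\rm in}||\nabla\chi_j|\not\equiv0$. Then there is no interval $(0,T')$ on which $U$ solves the anelastic system with the formal drag $rb|U|U$.*

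The initial acoustic energy does not appear on the right of (10). The assumption on $\widetilde E_\kappa(0)$ holds, for example, if $\rho_\varepsilon(0)=b+\varepsilon\phi_0$ and $u_\varepsilon(0)=u_0$, for any $\phi_0\in H^1\cap L^\infty$ and $u_0\in L^2$.

In the proofs we often omit the index $\varepsilon$.

## 3. Uniform bounds

Let $\mathcal E=\{|\sigma-1|<1/2\}$ and $\mathcal R=\Omega_T\setminus\mathcal E$. A subscript $t$ denotes a time slice. By (2),
$$
\rho+|p(\rho)|+\rho p'(\rho)\le C\omega(\rho),\qquad H(\rho|b)\asymp(\sigma-1)^2\ \text{ on }\mathcal E,\qquad H(\rho|b)\ge c\,\omega(\rho)\ \text{ on }\mathcal R.\tag{11}
$$

**Proof of Proposition 1.** We adapt the computation of [BGL, FZ] to weak solutions. Put $\vartheta=\operatorname{div}g+|g|^2/2$. Expanding the square gives
$$
E_\kappa=\widetilde E_\kappa+\kappa\nu\int\rho u\cdot g-\kappa\nu^2\int\rho\vartheta .
$$
Relation (3) can be written as
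$$
\sqrt\rho\,u\otimes z=\nabla(\rho u)-\sqrt\rho\,\Lambda-\rho u\otimes g.\tag{12}
$$
Since $\nabla g$ is symmetric, it follows that
$$
\int\sqrt\rho\,S:\nabla g=-\int\rho u\cdot\nabla\vartheta-\int\sqrt\rho\,u\otimes z:\nabla g.
$$
Test the momentum equation with $g$ and the mass equation with $\vartheta$. Then $(I_\kappa)$ becomes
$$
\begin{aligned}
\widetilde E_\kappa(t)&+\int_0^t\!\!\int\Big[\nu(1-\kappa)|S|^2+\nu\kappa|A|^2+r\rho|u|^3+\frac{\kappa\nu}{\varepsilon^2}f\cdot\frac{\nabla\sigma}{\sigma}\Big]\\
&+\kappa\nu\int_0^t\!\!\int\sqrt\rho\,u\otimes(\sqrt\rho\,u+\nu z):\nabla g
\ \le\ \widetilde E_\kappa(0)+\kappa\nu r\int_0^t\!\!\int(\Xi+\rho|u|u\cdot g).
\end{aligned}\tag{13}
$$

Define
$$
\Pi=p(\rho)-p(b)-p'(b)(\rho-b),\qquad \Theta=\sigma\big(p'(\rho)-p'(b)\big)-p''(b)(\rho-b).
$$
Then $\nabla\Pi=b\,(p'(\rho)-p'(b))\nabla\sigma+\Theta\nabla b$. By (4) and an integration by parts,
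$$
\int f\cdot\frac{\nabla\sigma}\sigma=\int\frac{b\,p'(\rho)}{\sigma}|\nabla\sigma|^2+\int\Gamma,\qquad \Gamma:=-\Pi\operatorname{div}g-b|g|^2\Theta .\tag{14}
$$
Both $\Pi$ and $\Theta$ vanish to second order at $\sigma=1$ and are bounded by $C\omega(\rho)$. Hence $|\Pi|+|\Gamma|\le CH(\rho|b)$.

For $0<\kappa<1$, $\widetilde E_\kappa$ controls $\int\rho|u|^2+|z|^2+\varepsilon^{-2}H(\rho|b)$. Also $|\Xi|\le C\sqrt\rho|u||\Lambda|$. Young's inequality and Gronwall's lemma, applied to (13), give (5). ∎

From now on the family is bounded.

**Lemma 1.** *We have*
$$
\operatorname*{ess\,sup}_t\int_{\mathcal R_t}\omega(\rho)\le C\varepsilon^2,\qquad \iint_{\mathcal R}\omega(\rho)\le C\varepsilon^{10/3}.
$$

*Proof.* The first bound follows from (5) and (11). For the second, let $y=\sigma^{\gamma/2}-1$. By (5) and (11), $\|y\|_{L^2H^1}\le C\varepsilon$. On $\mathcal R$ we have $1+\rho^\gamma\le Cy^2$, and
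$$
\iint_{\mathcal R}y^2\le\operatorname*{ess\,sup}_t|\mathcal R_t|^{2/3}\,\|y\|_{L^2L^6}^2\le C\varepsilon^{10/3}.
$$
If $a=1$, repeat the argument with $y=\sigma^{-\alpha/2}-1$. ∎

## 4. The renormalization defect is explicit

Fix $\zeta\in C_c^\infty(\{|y|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{|y|\le1\}$. Put $\Phi_n(y)=y\,\zeta(y/n)$. Then $|\Phi_n(y)|\le\min(|y|,2n)$, $|\Phi_n'|\le C$ and $|\Phi_n''|\le C/n$.

The next lemma turns the qualitative assumption (R) into a uniform estimate. We write $S_j$ and $\Lambda_j$ for the $j$th columns.

**Lemma 2.** *For a renormalized solution and $\varphi\in C_c^\infty(\mathbb R^3)$,*
$$
R_\varphi=-\nu\sum_j\nabla^2\varphi(u)[\Lambda_j,S_j].
$$
*In particular, $\|R_\varphi\|_{L^1}\le C\|\nabla^2\varphi\|_\infty$ uniformly in a bounded family.*

*Proof.* The solution is fixed throughout. Let $w=\Phi_n(u)$ and $N=(\rho,\rho w)$. Then
$$
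\partial_tN=\sum_j\partial_jJ_j+\big(0,\Phi_n'(u)F+R_{\Phi_n}\big),\qquad J_j=-u_jN+\big(0,\nu\sqrt\rho\,\Phi_n'(u)S_j\big).
$$
By (3), $\rho$ and $\rho u$ belong to $L^1W^{1,1}$. Apply the chain rule to $(\rho+\delta)\Phi_n(\rho u/(\rho+\delta))$ and let $\delta\to0$. This gives
$$
\partial_jN=\frac{\partial_j\rho}{\rho}N+\big(0,\sqrt\rho\,\Phi_n'(u)\Lambda_j\big).
$$
Consequently $|J|+|\nabla N|\le\sqrt\rho\,\mu$, where $\mu=C_n(\sqrt\rho|u|+|\nabla\sqrt\rho|+|\Lambda|)$. The function $\mu$ lies in $L^2(\Omega_T)$ and vanishes a.e. on $\{\rho=0\}$.

For $N_0>0$ define $\Psi(N_0,N')=N_0\,\varphi(N'/N_0)$. Then $|D\Psi|\le C_\varphi$ and $|D^2\Psi|\le C_\varphi/N_0$. Let a subscript $\delta$ denote space-time mollification with a nonnegative kernel, and put $N^\delta=N_\delta+(\delta,0)$. Away from $t=0,T$,
$$
\begin{aligned}
\partial_t\Psi(N^\delta)={}&\sum_j\partial_j\big(D\Psi(N^\delta)J_{j,\delta}\big)-\sum_jD^2\Psi(N^\delta)[\partial_jN^\delta,J_{j,\delta}]\\
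&+D\Psi(N^\delta)\big(0,\Phi_n'(u)F+R_{\Phi_n}\big)_\delta .
\end{aligned}
$$

By Cauchy–Schwarz, $|J_\delta|^2$ and $|\nabla N^\delta|^2$ are at most $\rho_\delta\,(\mu^2)_\delta$. The quadratic term is therefore bounded by $C_\varphi(\mu^2)_\delta$, which converges a.e. and in $L^1_{\rm loc}$. That term converges a.e. to its unmollified value on $\{\rho>0\}$, and to zero on $\{\rho=0\}$. By the generalized dominated convergence theorem, it converges in $L^1_{\rm loc}$.

The other terms containing $J$ or $F$ converge too, since $D\Psi$ is bounded and $J$, $F$ vanish on $\{\rho=0\}$. The term containing $R_{\Phi_n}$ has mass at most $C_\varphi\|R_{\Phi_n}\|$.

By homogeneity, $D\Psi(N)N=\Psi(N)$ and $D^2\Psi(N)N=0$. We conclude that
$$
\begin{aligned}
&\partial_t(\rho\varphi(w))+\operatorname{div}(\rho u\varphi(w))-\nu\sum_j\partial_j\big(\sqrt\rho\,\nabla\varphi(w)\cdot\Phi_n'(u)S_j\big)\\
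&\qquad-\nabla\varphi(w)\cdot\Phi_n'(u)F+\nu\sum_j\nabla^2\varphi(w)\big[\Phi_n'(u)\Lambda_j,\Phi_n'(u)S_j\big]
\end{aligned}
$$
is a measure of mass at most $C_\varphi\|R_{\Phi_n}\|=O(1/n)$. Let $n\to\infty$ and use dominated convergence in each term. ∎

## 5. Removing the fast fluid

Set
$$
K=\varepsilon^{-5/4},\qquad \mathcal G=\mathcal E\cap\{|u|\le K\},\qquad\mathcal B=\Omega_T\setminus\mathcal G .
$$
Lemma 1 and Chebyshev's inequality give
$$
\operatorname*{ess\,sup}_t\int_{\mathcal B_t}(1+\rho)\le C\varepsilon^2.\tag{15}
$$
Fix $\beta\in C_c^\infty(1/4,2)$ with $0\le\beta\le1$ and $\beta=1$ on $[1/2,3/2]$. Define $\widetilde X_\varepsilon=(q_\varepsilon,v_\varepsilon)$ by
$$
\eta_\varepsilon=\varepsilon^{-1}\max\big(-\tfrac12,\min(\sigma-1,\tfrac12)\big),\qquad q_\varepsilon=p'(b)\eta_\varepsilon,\qquad v_\varepsilon=\beta(\sigma)\Phi_K(u).
$$
On $\mathcal G$ we have $q_\varepsilon=h(\rho-b)/\varepsilon$ and $v_\varepsilon=u$.

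**Lemma 3.** *The family $\widetilde X_\varepsilon$ is bounded in $L^\infty L^2\cap L^2W^{1,3/2}$, and $q_\varepsilon$ is bounded in $L^2H^1$. Moreover:*

1. *$Z_\varepsilon-\widetilde X_\varepsilon$ and $\sqrt\rho\,u-\sqrt b\,v_\varepsilon$ are $O(\varepsilon)$ in $L^\infty L^1$.*
2. *$\Lambda-\sqrt b\,\nabla v_\varepsilon$ and $\sqrt\rho\,\Lambda-b\nabla v_\varepsilon$ tend to $0$ in $L^1(\Omega_T)$.*
3. *$\varepsilon^{-2}\Pi-kq_\varepsilon^2$ and $\varepsilon^{-2}\Gamma-c_\Gamma\eta_\varepsilon^2$ tend to $0$ in $L^1(\Omega_T)$, where $c_\Gamma(x)=\frac12\partial_\sigma^2\Gamma|_{\sigma=1}$.*
4. *$\rho\,\Phi_K(u)\otimes u-b\,v_\varepsilon\otimes v_\varepsilon\to0$ in $L^1(\Omega_T)$.*
5. *If $\iint_{\mathcal B}\rho|u|^2\to0$, in particular under (E), then $\sqrt\rho\,u-\sqrt b\,v_\varepsilon\to0$ in $L^2(\Omega_T)$.*

*Proof.* The bounds on $q_\varepsilon$ follow from (5), (11) and $\nabla\eta_\varepsilon=\varepsilon^{-1}\mathbf 1_{\mathcal E}\nabla\sigma$. Also $|v_\varepsilon|\le C\sqrt\rho|u|$.

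The field $v_\varepsilon$ is a smooth, compactly supported function of $(x,\rho,\rho u)$. The chain rule and (3) give
$$
\nabla v_\varepsilon=\beta(\sigma)\rho^{-1/2}\Phi_K'(u)\Lambda+\beta'(\sigma)\Phi_K(u)\otimes\nabla\sigma.\tag{16}
$$
The first term is bounded in $L^2L^2$. The second is supported in $\mathcal R\cap\{1/4\le\sigma\le2\}$, where $\nabla\sigma$ is $O(\varepsilon)$ in $L^2L^2$. Its $L^2L^{3/2}$ norm is thus at most
$$
CK\varepsilon\operatorname*{ess\,sup}_t|\mathcal R_t|^{1/6}\le CK\varepsilon^{4/3}=C\varepsilon^{1/12}.\tag{17}
$$
This proves the stated bounds.

By Sobolev embedding and interpolation, $\widetilde X_\varepsilon$ is bounded in $L^2L^3$ and in $L^{8/3}(\Omega_T)$. The function $d_\varepsilon=\mathbf 1_{\mathcal B}+|\sigma-1|\mathbf 1_{\mathcal G}$ is at most $1$ and is $O(\varepsilon)$ in $L^\infty L^2$. Hence
$$
\iint d_\varepsilon|\widetilde X_\varepsilon|^2\to0.\tag{18}
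$$

(1) On $\mathcal G$ both differences are bounded by $Cd_\varepsilon|v_\varepsilon|$. On $\mathcal B$ they are bounded by $C\big(\varepsilon^{-1}(1+\rho)+(1+\sqrt\rho)\sqrt\rho|u|\big)$. Use (15) and Cauchy–Schwarz.

(2) On $\mathcal G$ we have $\nabla v_\varepsilon=\Lambda/\sqrt\rho$, so both differences are bounded by $Cd_\varepsilon|\Lambda|$. On $\mathcal B$ use (15)–(17).

(3) On $\mathcal E$, Taylor's formula bounds both differences by $Cd_\varepsilon q_\varepsilon^2$. On $\mathcal R$ they are bounded by $C(\varepsilon^{-2}\omega+q_\varepsilon^2)$. Use (18) and Lemma 1.

(4) By (18), it suffices to show that $\iint_{\mathcal B}\rho|\Phi_K(u)||u|\to0$. On $\mathcal B\cap\mathcal E$ the integrand is at most $C|v_\varepsilon|\sqrt\rho|u|$, and (18) applies. Since $\Phi_K(u)=0$ for $|u|\ge2K$, the integral over $\mathcal R$ is at most $4K^2\iint_{\mathcal R}\rho\le C\varepsilon^{5/6}$.

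(5) This follows from (18). ∎

**Proposition 2.** *Assume (R) or (E). Let $\psi_\varepsilon$ be smooth vector fields with $|\psi_\varepsilon|+|\nabla\psi_\varepsilon|+\varepsilon|\partial_t\psi_\varepsilon|\le C$. Then*
$$
\int(\rho u\otimes u-b\,v_\varepsilon\otimes v_\varepsilon):\nabla\psi_\varepsilon\ \rightharpoonup\ 0\quad\text{weakly-}*\text{ in }L^\infty(0,T).
$$

*Proof.* Under (E), use Lemma 3(5). As $r>0$ implies (E), we may assume (R) and $r=0$.

The expression is bounded in $L^\infty(0,T)$, so it suffices to test it with functions in $C_c^\infty(0,T)$. We absorb such a function into $\psi_\varepsilon$. Put $u^\sharp=u-\Phi_K(u)$ and $B=I-\Phi_K'(u)$. Both vanish outside $O=\{|u|>K\}$.

Subtract the renormalized equation for $\Phi_K$ from the momentum equation:
$$
\iint\rho\,u^\sharp\otimes u:\nabla\psi_\varepsilon=\iint\Big[-\rho u^\sharp\cdot\partial_t\psi_\varepsilon+\nu\sqrt\rho\,BS:\nabla\psi_\varepsilon+\big(\varepsilon^{-2}Bf+R_{\Phi_K}\big)\cdot\psi_\varepsilon\Big].\tag{19}
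$$
We have $\iint_O\rho\le CK^{-2}$ and $\iint_O\rho|u|\le CK^{-1}$. The first term on the right is therefore $O((\varepsilon K)^{-1})$, and the second is $O(K^{-1})$. By Lemma 2, $\|R_{\Phi_K}\|_{L^1}\le CK^{-1}$.

For the pressure term we use (4). Lemma 1 gives $\iint_O\rho p'(\rho)\le C(K^{-2}+\varepsilon^{10/3})$. Thus
$$
\iint_Op'(\rho)|\nabla\sigma|\le\Big(\iint_O\rho p'(\rho)\Big)^{1/2}\Big(\iint\frac{p'(\rho)}\rho|\nabla\sigma|^2\Big)^{1/2}\le C\varepsilon\,(K^{-1}+\varepsilon^{5/3}).
$$
Splitting $O$ into $O\cap\mathcal E$ and $O\cap\mathcal R$ also gives
$$
\iint_O\sigma|p'(\rho)-p'(b)|\le C(\varepsilon K^{-1}+\varepsilon^{10/3}).
$$
Hence $\varepsilon^{-2}\iint_O|f|\le C((\varepsilon K)^{-1}+\varepsilon^{2/3})$, and (19) is $O(\varepsilon^{1/4})$. Lemma 3(4) finishes the proof. ∎

## 6. Cancellations

The second identity below is Masmoudi's cancellation [M2].

**Lemma 4.** *Let $X_0=(\bar q,U)\in\mathcal H_0$, $Y_0=(\theta,\psi)\in\mathcal T\cap\mathcal H_0$ and $W\in\mathcal T\cap\mathcal H_{\rm ac}$. Then*
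$$
\mathcal Q(X_0,X_0;Y_0)=\int b\,U\otimes U:\nabla\psi,\qquad \overline{\mathcal Q}(W,W;Y_0)=0,
$$
$$
\overline{\mathcal Q}(W,W;W)=0,\qquad \overline{\mathcal Q}(X_0,W;W)=0 .
$$
*By continuity, the second identity extends to $W\in\mathcal H_{\rm ac}$, and the third to $W\in\mathcal H_{\rm ac}\cap H^1$.*

*Proof.* Put $\ell=k/b-1/(2p'(b))$. Since $1/h=b/p'(b)$, every vector field $\psi$ satisfies
$$
k\operatorname{div}\psi=\tfrac12\operatorname{div}(\psi/h)+\ell\operatorname{div}(b\psi).\tag{20}
$$
This gives the first identity.

Write $W_s=(q,v)=e^{sL}W$. Then $\partial_sq=-h\operatorname{div}(bv)$, $\partial_sv=-\nabla q$ and $(v\cdot\nabla)v=\nabla|v|^2/2$. For any smooth $Y=(\theta,\psi)$, integration by parts and (20) give
$$
\mathcal Q(W_s,W_s;Y)=\int h^{-1}\partial_s(qv)\cdot\psi+\big(\tfrac12|v|^2+\ell q^2\big)\operatorname{div}(b\psi).
$$
For $Y=Y_0$ this is the $s$-derivative of a bounded function, so it has mean zero. For $Y=W_s$ it equals
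$$
\frac d{ds}\int h^{-1}\big(\tfrac12q|v|^2-\tfrac13\ell q^3\big),
$$
which also has mean zero.

Finally, $\int b\,U\otimes v:\mathbb Dv=\frac12\int bU\cdot\nabla|v|^2=0$. By (20),
$$
\int kq\operatorname{div}v=\frac d{ds}\int\frac{|v|^2-2\ell q^2}{4h}.
$$
These two facts give the last identity. ∎

## 7. Proof of Theorem 1

We filter by the acoustic group, following Schochet [S] and Lions–Masmoudi [LM]. Put $X_\varepsilon(t)=e^{-tL/\varepsilon}\widetilde X_\varepsilon(t)$.

The $L^2$ bound on $\widetilde X_\varepsilon$ and Lemma 3(1) use only the first integral in (5), so they also hold for the initial data. Along a subsequence, therefore, $Z_\varepsilon(0)\to X^{\rm in}\in\mathcal H$ in distributions.

**Step 1: compactness.** Let $Y\in\mathcal T$ and write $e^{tL/\varepsilon}Y=(\theta_\varepsilon,\psi_\varepsilon)$. The fields $\psi_\varepsilon$ satisfy the hypothesis of Proposition 2.

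Test the mass equation with $\theta_\varepsilon/\varepsilon$ and the momentum equation with $\psi_\varepsilon$. Since $f=b\nabla(h(\rho-b))+\nabla\Pi$, the singular terms cancel:
$$
\frac d{dt}\big\langle Z_\varepsilon,e^{tL/\varepsilon}Y\big\rangle=\int(\rho u\otimes u-\nu\sqrt\rho\,S):\nabla\psi_\varepsilon+\varepsilon^{-2}\Pi\operatorname{div}\psi_\varepsilon-r\rho|u|u\cdot\psi_\varepsilon .\tag{21}
$$
The initial value is $\langle Z_\varepsilon(0),Y\rangle$, and the right side is bounded in $L^2(0,T)$. By Lemma 3(1), the bracket on the left equals $\langle X_\varepsilon,Y\rangle+O(\varepsilon)$.

Choose increasing, finite-dimensional, $L$-invariant subspaces of $\mathcal T$ with dense union in $\mathcal H$. Their orthogonal projections $P_N$ commute with $e^{sL}$. The Arzelà–Ascoli theorem and a diagonal argument give $X\in C_w([0,T];\mathcal H)$, with $X(0)=X^{\rm in}$, such that $P_NX_\varepsilon\to P_NX$ in $L^\infty(0,T;\mathcal H)$ for each $N$.

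The embedding $W^{1,3/2}\subset L^2$ is compact. Hence, for some $\delta_N\to0$,
$$
\|(I-P_N)X_\varepsilon\|_{L^2\mathcal H}=\|(I-P_N)\widetilde X_\varepsilon\|_{L^2\mathcal H}\le\delta_N\|\widetilde X_\varepsilon\|_{L^2W^{1,3/2}}\le C\delta_N.
$$
It follows that
$$
X_\varepsilon\to X\quad\text{in }L^2(0,T;\mathcal H).\tag{22}
$$
Write $X=X_0+W$ according to the splitting $\mathcal H_0\oplus\mathcal H_{\rm ac}$.

**Step 2: averaging.** Let $\mathcal A(s,X)$ be real-valued and almost periodic in $s$, with
$$
|\mathcal A(s,X)-\mathcal A(s,X')|\le C(1+\|X\|+\|X'\|)\|X-X'\|.
$$
Then
$$
\mathcal A(t/\varepsilon,X_\varepsilon(t))\rightharpoonup\operatorname{Av}_s\mathcal A(s,X(t))\quad\text{weakly-}*\text{ in }L^\infty(0,T).\tag{23}
$$
Indeed, by (22) and the Lipschitz bound we may replace $X_\varepsilon$ by $X$, and then $X$ by a step function. For step functions, (23) follows from the definition of the mean.

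Applied to linear functionals, (23) gives $\widetilde X_\varepsilon\rightharpoonup X_0$. Together with (22), Lemma 3 and interpolation with (5), this proves (a). In particular $U\in L^2H^1$.

By Lemma 3, $L\widetilde X_\varepsilon$ is the sum of a family bounded in $L^2(\Omega_T)$ and a family tending to zero in $L^1(\Omega_T)$. For any step function $Y$ with values in $\mathcal T$, we obtain
$$
\Big|\int_0^T\langle X,LY\rangle\Big|=\lim_{\varepsilon\to0}\Big|\int_0^T\langle L\widetilde X_\varepsilon,e^{tL/\varepsilon}Y\rangle\Big|\le C\|Y\|_{L^2\mathcal H}.
$$
Thus $LW\in L^2\mathcal H$, and so $X\in L^2H^1$.

**Step 3: the equations.** In (21), use Proposition 2 for the convective term, Lemma 3(2) for the viscous term, and Lemma 3(3) for the pressure. If $r>0$, use Lemma 3(5) for the drag. Then (23) yields
$$
\frac d{dt}\langle X,Y\rangle=\overline{\mathcal Q}(X,X;Y)-\overline{\mathcal D}(X,Y)-\overline{\mathcal F}(X;Y),\qquad Y\in\mathcal T .
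$$
The multilinear forms $\overline{\mathcal Q}$ and $\overline{\mathcal D}$ vanish when exactly one argument lies in $\mathcal H_{\rm ac}$ and the others lie in $\mathcal H_0$, because acoustic orbits have mean zero.

Taking $Y=(1,0)$ shows that $\bar q$ is constant in time. Taking $Y=(0,\psi)$ with $\operatorname{div}(b\psi)=0$ and using Lemma 4 gives (7). Taking $Y\in\mathcal T\cap\mathcal H_{\rm ac}$ gives (8). ∎

## 8. Proof of Theorem 2

For constant $b$, the averaged acoustic system was studied by Masmoudi [M1] and Danchin [D], where the resonances are explicit. For general $b$ they are not, and we use a Strichartz estimate instead.

We quote the following result [K, MSS]. On a smooth compact three-dimensional Riemannian manifold $M$ without boundary,
$$
\|w\|_{L^4((0,1)\times M)}\le C\big(\|w(0)\|_{H^{1/2}}+\|\partial_sw(0)\|_{H^{-1/2}}+\|(\partial_s^2-\Delta_M)w\|_{L^1(0,1;H^{-1/2})}\big).\tag{24}
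$$
It shows that, after averaging, acoustic waves obey the two-dimensional Ladyzhenskaya inequality.

**Lemma 5.** *For $W,W',Y\in\mathcal H_{\rm ac}\cap H^1$,*
$$
|\overline{\mathcal Q}(W,W';Y)|\le C\big(\|W\|\,\|LW\|\,\|W'\|\,\|LW'\|\big)^{1/2}\|LY\|,\qquad \overline{\mathcal D}(W,W)\ge c\nu\|LW\|^2.
$$

*Proof.* By density we may take all arguments in $\mathcal T$. Let $(q,v)=e^{sL}W$. Then
$$
\partial_s^2q=h\operatorname{div}(b\nabla q),\qquad \partial_s^2v=\nabla(h\operatorname{div}(bv)),\qquad \nabla\operatorname{div}v=\Delta v.
$$
Let $M$ be $\mathbb T^3$ with the metric $(hb)^{-1}dx^2$. For each Cartesian component $w$ of $(q,v)$, the expression $(\partial_s^2-\Delta_M)w$ is a first-order spatial operator with smooth coefficients applied to $(q,v)$. The same is true of $\partial_sw$. By (24) and interpolation,
$$
\int_0^1\|e^{sL}W\|_{L^4}^4\,ds\le C\sup_s\|e^{sL}W\|_{H^{1/2}}^4\le C\|W\|^2\|LW\|^2 .
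$$
The right side is invariant under the group, so it also bounds $\operatorname{Av}_s\|e^{sL}W\|_{L^4}^4$. Hölder's inequality gives the first estimate.

Since $v$ is a gradient, it has zero spatial mean and $\mathbb Dv=\nabla v$. Hence $\int b|\mathbb Dv|^2\ge c\int h|\operatorname{div}(bv)|^2$. The last integral is the squared norm of the first component of $e^{sL}LW$. Expanding in the planes of rotation shows that its mean is $\frac12\|LW\|^2$. ∎

**Energy equality.** Let $\mathsf P_\lambda$ be the orthogonal projection onto the planes with $\lambda_j\le\lambda$. Products of oscillations with different frequencies have mean zero. By Lemma 4, for any $W\in\mathcal H_{\rm ac}$,
$$
\overline{\mathcal Q}(X_0,W;\mathsf P_\lambda W)=\overline{\mathcal Q}(X_0,\mathsf P_\lambda W;\mathsf P_\lambda W)=0 .\tag{25}
$$
Since $\mathsf P_\lambda$ has finite rank, (8) gives
$$
\frac12\frac d{dt}\|\mathsf P_\lambda W\|^2=\overline{\mathcal Q}(W,W;\mathsf P_\lambda W)-\overline{\mathcal D}(W,\mathsf P_\lambda W)-\overline{\mathcal F}(X;\mathsf P_\lambda W).
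$$
We have $|\overline{\mathcal F}(X;Y)|\le C\|X\|\|X\|_{H^1}\|Y\|_{H^1}$. Together with Lemma 5, this shows that the time integral of each term on the right is continuous in its last argument for the $L^2H^1$ norm.

Now $\mathsf P_\lambda W\to W$ in $L^2H^1$, and $\overline{\mathcal Q}(W,W;W)=0$. This proves (9). For $r=0$, the decay follows from (9), Lemma 5 and $\|LW\|\ge(\min_j\lambda_j)\|W\|$.

**Uniqueness.** Let $W_1,W_2$ be two solutions with the same initial value, and put $W_\pm=W_1\pm W_2$. Test the difference of their equations with $\mathsf P_\lambda W_-$, use (25), and let $\lambda\to\infty$. The drag contribution has the favourable sign, because $v\mapsto|v|v$ is monotone. We obtain
$$
\frac12\frac d{dt}\|W_-\|^2+c\nu\|LW_-\|^2\le\overline{\mathcal Q}(W_+,W_-;W_-)\le C\big(\|W_+\|\|LW_+\|\|W_-\|\big)^{1/2}\|LW_-\|^{3/2}.
$$
Young's inequality gives $\frac d{dt}\|W_-\|^2\le C\|W_+\|^2\|LW_+\|^2\|W_-\|^2$. The coefficient is integrable in time, so $W_-=0$. ∎

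## 9. Proof of Theorem 3

We first prove the total energy inequality
$$
e(t):=\tfrac12\|X^{\rm in}\|^2-\tfrac12\|X(t)\|^2-\int_0^t\big[\overline{\mathcal D}(X,X)+\overline{\mathcal F}(X;X)\big]\ge0.\tag{26}
$$
The derivation of (13) and (14) is valid for every $\kappa\in[0,1)$. Multiply (13) by a bounded function $\xi(t)\ge0$ and integrate in time. The time integrals in (13) then carry the weight $\hat\xi(t)=\int_t^T\xi$. We pass to the limit term by term.

**The entropy.** We have $z\mathbf 1_{\mathcal G}\to0$ in $L^2(\Omega_T)$. Taylor's formula, (18) and (22) show that the contribution of $\mathcal G$ to $\int_0^T\xi\widetilde E_\kappa$ tends to $\frac12\int_0^T\xi\|X\|^2$. The contribution of $\mathcal B$ is at least $\frac{1-\kappa}2\iint_{\mathcal B}\xi\rho|u|^2$.

**The squares.** Let $\mathsf M$ be a first-order spatial operator with smooth coefficients. Suppose that $w_\varepsilon$ is bounded in $L^2(\Omega_T)$ and $w_\varepsilon-\mathsf M\widetilde X_\varepsilon\to0$ in $L^1(\Omega_T)$. Then
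$$
\liminf\iint\hat\xi|w_\varepsilon|^2\ge\int_0^T\hat\xi\operatorname{Av}_s\|\mathsf Me^{sL}X\|_{L^2}^2 .\tag{27}
$$
To see this, use $|w_\varepsilon|^2\ge2w_\varepsilon\cdot y-|y|^2$ with $y=\mathsf Me^{tL/\varepsilon}Y$, where $Y$ is a step function with values in $\mathcal T$. Pass to the limit by (23), and then let $Y\to X$ in $L^2H^1$.

We apply (27) to $S$ and $A$, using Lemma 3(2). We also apply it to $\mathbf 1_{\mathcal E}(bp'(\rho)/\sigma)^{1/2}\nabla\eta_\varepsilon$, with $\mathsf M(q,v)=(bp'(b))^{1/2}\nabla(q/p'(b))$. This bounds the first term of (14) from below.

**The lower-order terms.** The term $\varepsilon^{-2}\Gamma$ converges by Lemma 3(3) and (23). The term $\rho u\otimes u:\nabla g$ converges by Proposition 2 and (23).

The term $\sqrt\rho\,u\otimes z:\nabla g$ contributes zero in the limit. This follows from (12) and Lemma 3(1),(2), since $\nabla(bv_\varepsilon)-b\nabla v_\varepsilon-bv_\varepsilon\otimes g=0$.

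**The drag terms.** Let $r>0$. On $\mathcal G$,
$$
\Xi+\rho|u|u\cdot g=\sigma\operatorname{div}(b|v_\varepsilon|v_\varepsilon).
$$
By (E), the left side tends to zero in $L^1(\mathcal B)$. By (16)–(18) and the $L^2L^3$ bound on $v_\varepsilon$, we have $\iint d_\varepsilon|\operatorname{div}(b|v_\varepsilon|v_\varepsilon)|\to0$. A divergence has zero integral, so the last term of (13) tends to zero.

Next, $\rho|u|^3\ge\mathbf 1_{\mathcal G}\,\rho\min(|v_\varepsilon|,n)^3$. Apply (23) and then let $n\to\infty$, using that $e^{sL}X(t)$ is bounded in $L^6$ for a.e. $t$. This gives
$$
\liminf\, r\iint\hat\xi\rho|u|^3\ge\int_0^T\hat\xi\,\overline{\mathcal F}(X;X).
$$

**The limiting dissipation.** Insert $\sigma=1+\delta\eta$ in (14), with $\eta$ smooth, and compare the terms of order $\delta^2$:
$$
\int bp'(b)|\nabla\eta|^2+c_\Gamma\eta^2=\int b\nabla(p'(b)\eta)\cdot\nabla\eta .
$$
With $(q,v)=e^{sL}X(t)$, the limits of the squares and of the lower-order terms therefore add up to at least the mean of
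$$
\nu\int b\Big[(1-\kappa)|\mathbb Dv|^2+\kappa|\mathbb Av|^2+\kappa\,v\otimes v:\nabla g+\kappa\nabla q\cdot\nabla\frac q{bh}\Big].\tag{28}
$$
Two integrations by parts give
$$
\int b\big(|\mathbb Dv|^2-|\mathbb Av|^2\big)=\int b^{-1}|\operatorname{div}(bv)|^2+b\,v\otimes v:\nabla g .
$$
Thus, for $X(t)\in\mathcal T$, (28) equals
$$
\nu\int b|\mathbb Dv|^2+\kappa\nu\frac d{ds}\int\frac q{bh}\operatorname{div}(bv).
$$
Its mean is $\overline{\mathcal D}(X,X)$. By density, the same holds for $X(t)\in H^1$.

Collecting all the terms, we have shown that
$$
\frac{1-\kappa}2\limsup_{\varepsilon\to0}\iint_{\mathcal B}\xi\rho|u|^2\le\int_0^T\xi(t)e(t)\,dt.\tag{29}
$$
This proves (26) for a.e. $t$, and then for all $t$ by weak continuity.

**Proof of (a).** We have
$$
\|X\|^2=\bar q^2\int h^{-1}+\int b|U|^2+\|W\|^2,\qquad \overline{\mathcal D}(X,X)=\nu\int b|\mathbb DU|^2+\overline{\mathcal D}(W,W).
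$$
By the equality (9), $e(t)$ is exactly the right side of (10) minus its left side. This proves (10). If $e=0$ a.e., then (29) with $\xi=1$, Lemma 3(5) and (22) give (6) with $n=2$.

**Proof of (b).** Let $Y_0=(0,U^{\rm in})$ and
$$
\Delta(t)=\overline{\mathcal F}(X(t);Y_0)-\mathcal F(X_0(t);Y_0).
$$
If $U$ solved both (7) and the system with the formal drag on $(0,T')$, then $\Delta$ would vanish a.e. there. By (26) and weak continuity, $X(t)\to X^{\rm in}$ strongly in $\mathcal H$ as $t\to0$. Hence $\Delta$ is continuous at $0$, and it suffices to prove $\Delta(0)>0$.

Here $V(0,s)=\cos(\lambda_js)\nabla\chi_j$, which changes sign after half a period. For vectors $U\ne0$ and $V$, put $\Sigma=|U+V|+|U-V|\ge2|U|$. Then
$$
\frac12\sum_\pm|U\pm V|(U\pm V)\cdot U=\frac\Sigma2|U|^2+\frac{2(U\cdot V)^2}{\Sigma}\ge|U|^3 .
$$
If $V\ne0$ the inequality is strict, since either $U\cdot V\neq0$ or $\Sigma>2|U|$. Multiply by $rb$, integrate in $x$, and average in $s$. This gives $\Delta(0)>0$. ∎

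If instead $W^{\rm in}=0$, Theorem 2 gives $W=0$, and (7) has the formal drag. So for $r>0$, the equation satisfied by $U$ depends on the acoustic part of the data.

## References

- **[BDZ]** D. Bresch, B. Desjardins, E. Zatorska, *Two-velocity hydrodynamics in fluid mechanics: Part II*, J. Math. Pures Appl. 104 (2015).
- **[BGL]** D. Bresch, M. Gisclon, C.-K. Lin, *An example of low Mach (Froude) number effects for compressible flows with nonconstant density (height) limit*, M2AN 39 (2005).
- **[BVY]** D. Bresch, A. Vasseur, C. Yu, *Global existence of entropy-weak solutions to the compressible Navier–Stokes equations with non-linear density dependent viscosities*, J. Eur. Math. Soc. 24 (2022); arXiv:1905.02701.
- **[CFLZ]** N. Chaudhuri, F. Fanelli, Y. Li, E. Zatorska, *Anelastic approximation for the degenerate compressible Navier–Stokes equations revisited*, arXiv:2511.22132.
- **[D]** R. Danchin, *Zero Mach number limit for compressible flows with periodic boundary conditions*, Amer. J. Math. 124 (2002).
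- **[FMNS]** E. Feireisl, J. Málek, A. Novotný, I. Straškraba, *Anelastic approximation as a singular limit of the compressible Navier–Stokes system*, Comm. Partial Differential Equations 33 (2008).
- **[FZ]** F. Fanelli, E. Zatorska, *Low Mach number limit for degenerate Navier–Stokes equations in presence of strong stratification*, Comm. Math. Phys. 400 (2023); arXiv:2107.05157.
- **[K]** L. Kapitanski, *Some generalizations of the Strichartz–Brenner inequality*, Leningrad Math. J. 1 (1990).
- **[LM]** P.-L. Lions, N. Masmoudi, *Incompressible limit for a viscous compressible fluid*, J. Math. Pures Appl. 77 (1998).
- **[LV]** I. Lacroix-Violet, A. Vasseur, *Global weak solutions to the compressible quantum Navier–Stokes equation and its semi-classical limit*, J. Math. Pures Appl. 114 (2018); arXiv:1607.06646.
- **[M1]** N. Masmoudi, *Incompressible, inviscid limit of the compressible Navier–Stokes system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001).
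- **[M2]** N. Masmoudi, *Rigorous derivation of the anelastic approximation*, J. Math. Pures Appl. 88 (2007).
- **[MSS]** G. Mockenhaupt, A. Seeger, C. Sogge, *Local smoothing of Fourier integral operators and Carleson–Sjölin estimates*, J. Amer. Math. Soc. 6 (1993).
- **[S]** S. Schochet, *Fast singular limits of hyperbolic PDEs*, J. Differential Equations 114 (1994).
- **[TWZ]** T. Tang, E. Wiedemann, L. Zhu, *Inviscid incompressible limit for degenerate compressible Navier–Stokes equations on expanding domains*, arXiv:2607.25028.
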